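\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\hm}{\widehat{\mathbf{m}}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\ex}{\mathsf{ex}}

\begin{document}

\title[Common triangular bases from one congruence]{Common triangular bases and monoidal categorification from one congruence}
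\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qin's theorem that the dual canonical basis of a quantum unipotent subgroup, and the basis of simple modules of a Hernandez--Leclerc category, give the common triangular basis of the associated quantum cluster algebra. We show that a standard monomial, multiplied by the Donaldson--Thomas series of a seed, is a single Laurent monomial modulo $q^{-1/2}$, and we deduce the theorem from this congruence.

The proof treats both families at once and covers every Weyl group element in symmetric Kac--Moody type. It uses neither positivity of structure constants nor $R$-matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A guiding problem about cluster algebras \cite{FZ02} is to show that cluster monomials lie in the bases supplied by representation theory. For a quantum unipotent subgroup $A_q(\mathfrak n(w))$, called type (i), the basis is the dual canonical basis and the problem goes back to Fomin and Zelevinsky. For the categories $\cC_N$ of modules over a simply laced quantum affine algebra and their variants, called type (ii), the basis consists of the simple modules and the problem was posed by Hernandez and Leclerc \cite{HL10}.

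Qin \cite{Qin17} settled type (ii) and a large part of type (i) by proving more: after localization, the basis is a \emph{common triangular basis} (Definition \ref{def:triangular}). His argument combines positivity of structure constants, Laurent expansions computed in cluster categories, a technique for changing coefficients, and character computations on graded quiver varieties.

Other approaches followed. Kang, Kashiwara, Kim and Oh \cite{KKKO18} treated all of type (i) by means of $R$-matrices; see \cite{KK19} for the consequences for triangular bases and \cite{KKOP24} for quantum affine algebras. McNamara \cite{McN21} reached the symmetrizable case by folding. Qin \cite{Qin20} reached it by replacing positivity with the theorem of Kimura and Oya \cite{KO21} on twist automorphisms.

The closest work to ours is the recent paper of Fei and Liu \cite{FL26}. For every injective-reachable quantum upper cluster algebra, they construct a lattice which does not depend on the seed, and they obtain a common triangular basis by lifting its residues. Their comparison with the dual canonical basis goes through Kimura's multiplication formula and Qin's triangularity theorem for the initial seed.

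\subsection{Results and comments}

We prove \cite[Theorem 1.2.1]{Qin17}, with no restriction on $w$ in type (i).

\begin{Thm}[Main results, Theorem \ref{thm:final}]\label{thm:main}
\leavevmode
\begin{enumerate}[(I)]
\item Let $w$ be any element of the Weyl group of a symmetric Kac--Moody algebra. The dual canonical basis of $A_q(\mathfrak n(w))$, rescaled and localized at the frozen variables, is the common triangular basis of the associated quantum cluster algebra.
\item Consider the category of modules over a quantum affine algebra of type $ADE$ attached to an adaptable word, for instance $\cC_N$ for any $N$. The classes of its simple modules in the quantum Grothendieck ring, localized at the frozen variables, form the common triangular basis of the associated quantum cluster algebra.
\end{enumerate}
In both cases every quantum cluster monomial belongs to the basis before localization.
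\end{Thm}

\begin{Rem}[Key points in the proof]
Each seed $t$ has a power series $S_t$ which conjugates its injective cluster variables to their leading monomials. For an element $Z$ of the cluster algebra we study the congruence
\begin{equation}\label{eq:key}
Z\,S_t\equiv X^g \pmod{q^{-1/2}}.
\end{equation}
It is preserved by mutation, by a computation in rank one. For pointed $Z$, it is also preserved by normalized left multiplication by a variable of $t$. A standard monomial is built from $1$ by these two operations, so it satisfies \eqref{eq:key} as soon as $1$ does.

The basis elements in Theorem \ref{thm:main} agree with the standard monomials modulo $q^{-1/2}$. Hence they satisfy \eqref{eq:key} in every seed. But \eqref{eq:key} has at most one bar-invariant solution, and a cluster monomial $X^g$ is one.
\end{Rem}

\begin{Rem}[Relation with the work of Fei and Liu]
The limit series of \cite[\S1]{FL26} are the series $X^gS_t^{-1}$, as one sees by letting $N\to\infty$ in \eqref{eq:P}. So \eqref{eq:key} says that $Z$ lies in their lattice and has residue $g$. That this condition is independent of the seed, and that it characterizes the common triangular basis, is due to them \cite[Theorems 1.1 and 2.8]{FL26}. In Sections \ref{sec:series} and \ref{sec:criterion} we prove what we need of this directly from the equations defining $S_t$. We use no result of \cite{FL26}, and we do not recover their general existence theorem.

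The shortcut is to check \eqref{eq:key} on standard monomials (Proposition \ref{prop:standard}). The basis is then already at hand. We therefore need no formal bar-invariant lifts, no bound on their supports, no spanning theorem for upper cluster algebras and no change of coefficients. We also need no separate proof of triangularity in the initial seed, or of factorization through the frozen variables.
\end{Rem}

\begin{Rem}[Other sources]
The series $S_t$ is the quantum Donaldson--Thomas series, and Proposition \ref{prop:factor} is a form of its known mutation rule \cite{KS08,Kel11}. Products $ZS_t$, and their behaviour under mutation, appear in the study of Schur indices \cite{CGS16,AG25}. Comparing lattices across elementary moves is the method of Lusztig \cite{Lus90}. Lemma \ref{lem:rankone}(iii) is the rank one case of an argument of \cite{Qin24}. The mutation sequence in Section \ref{sec:shift} is that of \cite[\S13]{GLS11}; see \cite{SW21} for non-reduced words.
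\end{Rem}

\begin{Rem}[Quoted results]
We quote the foundations of quantum cluster algebras and the standard properties of $g$-vectors (Theorem \ref{thm:g}). From Lie theory we quote the initial seed, the quantum $T$-system, and the unitriangularity of the basis with respect to standard monomials (Section \ref{sec:facts}). Such facts also form the starting point of \cite{Qin17}.
\end{Rem}

\subsection{Contents}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:series} constructs $S_t$ and follows it through a mutation. Section \ref{sec:criterion} turns \eqref{eq:key} into a criterion for the common triangular basis. Section \ref{sec:words} proves the congruence for standard monomials. Section \ref{sec:application} recalls the two families of algebras and proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum cluster algebras}

We follow \cite{BZ05}. Put $u=q^{-1/2}$, $\Bbbk=\Z[u^{\pm1}]$ and $\mm=u\Z[u]$. The vertices are $1,\dots,m$. Those in a subset $\ex$ are exchangeable, and the others are frozen.

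A quantum seed $t$ has an integer matrix $\tB=(b_{ik})$ with columns $y_k\in\Z^m$, $k\in\ex$, and a skew-symmetric form $\Lambda$ on $\Z^m$. They satisfy $\Lambda(g,y_k)=-d_kg_k$ for some integers $d_k>0$. In particular the $y_k$ are linearly independent. The quantum torus of $t$ is
\[
\cT(t)=\bigoplus_{g\in\Z^m}\Bbbk X^g,\qquad X^gX^h=u^{-\Lambda(g,h)}X^{g+h}.
\]
The cluster variables of $t$ are the $X_i=X^{e_i}$. For $n\in\Z^\ex$ put $Y^n=X^{\tB n}$ and $\langle g,n\rangle=\sum_{k\in\ex}d_kg_kn_k$, and write $Y_k=X^{y_k}$. Then
\begin{equation}\label{eq:comm}
X^gY^nX^h=u^{-\Lambda(g,h)}\,u^{\langle g-h,n\rangle}X^{g+h+\tB n}.
\end{equation}

For $k\in\ex$, the \emph{tropical transformation} is the bijection of $\Z^m$ given by
\[
\phi(g)=g-2g_ke_k+g_k[\pm y_k]_+ .
\]
Here $\pm$ is the sign of $g_k$, and $[\ ]_+$ is the coordinatewise positive part. The mutated seed $t'=\mu_kt$ has columns $y'_k=-y_k$ and $y'_j=\phi(y_j)$ for $j\ne k$, and the same $d_j$. Its variables are the $X_i$, $i\neq k$, and
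\[
X_k'=X^{-e_k+[-y_k]_+}+X^{-e_k+[y_k]_+}.
\]
Mutation is an involution, and the tropical transformation from $t'$ to $t$ is $\phi^{-1}$.

The variables of all seeds obtained by mutations generate a $\Bbbk$-algebra $\cA^\dagger$ in the skew field of fractions of $\cT(t)$. Inverting the frozen variables gives the \emph{quantum cluster algebra} $\cA$, which lies in the torus of every seed. The \emph{cluster monomials} of $t$ are the $X^a$ with $a\in\N^m$. The \emph{bar involution} reverses products, inverts $u$, and fixes the monomials $X^g$ of every seed.

\subsection{Pointed elements and triangular bases}

Write $h\prec_t g$ if $h=g+\tB n$ with $0\ne n\in\N^\ex$. An element $Z\in\cT(t)$ is \emph{pointed} at $g$ if $Z\in X^g+\sum_{h\prec_t g}\Bbbk X^h$. We then put $\deg^tZ=g$ and $[u^\alpha Z]^t=Z$ for all $\alpha\in\Z$. We omit $t$ when it is clear.

Consider a finite sum $\sum p_hL_h$, where $L_h$ is pointed at $h$. If $h$ is maximal with $p_h\neq0$, then $X^h$ has coefficient $p_h$ in the sum. So the $L_h$ are linearly independent, and
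\begin{equation}\label{eq:max}
\text{if all exponents of $\textstyle\sum p_hL_h$ are $\prec g$, then $p_h=0$ unless $h\prec g$.}
\end{equation}

A seed $t$ is \emph{injective-reachable} if the exchangeable variables of some seed $t[1]$ can be listed as $I_j=I_j(t)$, $j\in\ex$, so that $\delta_j:=\deg^tI_j$ agrees with $-e_j$ on $\ex$.

\begin{Thm}[Properties of $g$-vectors]\label{thm:g}
\leavevmode
\begin{enumerate}[(i)]
\item Every cluster variable is pointed in every seed. Its degrees in $t$ and $\mu_kt$ are related by $\phi$.
\item The frozen coordinates of these degrees are non-negative.
\item If $t$ is injective-reachable, then $t[1]$ is unique up to renumbering, $\mu_kt$ is injective-reachable, and $I_j(\mu_kt)=I_j(t)$ for $j\ne k$.
\end{enumerate}
\end{Thm}

Theorem \ref{thm:main} only involves quivers. For these, (i) is due to \cite{DWZ10} and (iii) to \cite{Pla11}; see also \cite[Theorem 3.2.1]{Mul16}. The general case follows from \cite{GHKK18,NZ12}, and the passage to quantum seeds from \cite{BZ05,Tra11}. Part (ii) holds because Laurent expansions are polynomial in the frozen variables \cite[Proposition 11.2]{FZ03}.

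\begin{Def}[Triangular basis, {\cite[\S6.1]{Qin17}}]\label{def:triangular}
Let $t$ be injective-reachable. A $\Bbbk$-basis $\bL$ of $\cA$ is \emph{triangular} with respect to $t$ if
\begin{itemize}
\item it is made of bar-invariant elements and includes the cluster monomials of $t$ and $t[1]$;
\item $\bL=\{L^t_g\}_{g\in\Z^m}$, where $L^t_g$ is pointed at $g$ in $\cT(t)$;
\item $[X_iL^t_g]\in L^t_{g+e_i}+\sum_{h\prec g+e_i}\mm L^t_h$ for all $1\le i\le m$ and all $g$.
\end{itemize}
It is the \emph{common triangular basis} if it is triangular with respect to every seed and $L^{\mu_kt}_{\phi(g)}=L^t_g$ for all $t,k,g$.
\end{Def}

\section{The series of a seed}\label{sec:series}

In this section and the next, all seeds are injective-reachable.

\subsection{Construction}

Let $\K=\Z((u))$ and $\hm=u\Z[[u]]$. For formal sums of monomials $X^g$ with coefficients in $\K$, we write $A\equiv A'$ if every coefficient of $A-A'$ lies in $\hm$. Let $\K[[Y]]$ be the ring of series $\sum_{n\in\N^\ex}s_nY^n$ with $s_n\in\K$.

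We use the following recursion twice. Let $J\subset\ex$, let $V=\prod_{\nu\in\N^J}V_\nu$ be a product of $\K$-modules, and put $|\nu|=\sum d_j\nu_j$. Let $\Theta$ be an endomorphism of $V$ such that $(\Theta Z)_\nu-u^{-2|\nu|}Z_\nu$ is a linear function of the components $Z_{\nu'}$ with $\nu'<\nu$. Since $1-u^{-2|\nu|}$ is invertible in $\K$ for $\nu\ne0$,
\begin{equation}\label{eq:rec}
\text{each $Z_0\in V_0$ extends to exactly one fixed vector of $\Theta$.}
\end{equation}

\begin{Lem}\label{lem:S}
There is a unique $S=S_t\in\K[[Y]]$ with constant term $1$ such that
\begin{equation}\label{eq:S}
I_j\,S=S\,X^{\delta_j}\qquad\text{for all }j\in\ex.
\end{equation}
\end{Lem}

\begin{proof}
Define operators on $\K[[Y]]$ by
\[
T_j(Z)=I_jZX^{-\delta_j}=(I_jX^{-\delta_j})(X^{\delta_j}ZX^{-\delta_j}).
\]
The $I_j$ lie in one seed, so they commute up to powers of $u$. Their leading terms $X^{\delta_j}$ commute up to the same powers. Hence the $T_j$ commute.

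By \eqref{eq:comm}, $T_j(Y^n)$ is $u^{-2d_jn_j}Y^n$ plus higher terms. So \eqref{eq:rec} applies to $\Theta=\prod_jT_j$. Let $S$ be its unique fixed vector with constant term $1$. Then $T_j(S)$ is another such vector, so $T_j(S)=S$.
\end{proof}

\begin{Lem}[Basic properties]\label{lem:basic}
Let $Z\in\cT(t)$.
\begin{enumerate}[(i)]
\item Suppose $Z$ is bar-invariant. If $ZS\equiv0$, then $Z=0$. If $ZS\equiv X^g$, then $Z$ is pointed at $g$.
\item Suppose $Z$ is pointed at $g$ and $ZS\equiv X^g$. Then $[X^aZ]S\equiv X^{a+g}$ for every $a\in\Z^m$ which is non-negative on $\ex$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) At a maximal exponent of $Z$, the coefficients of $Z$ and $ZS$ agree. A bar-invariant Laurent polynomial in $\hm$ is $0$, and one in $1+\hm$ is $1$. So $Z$ has no maximal exponent in the first case. In the second case its only maximal exponent is $g$, with coefficient $1$.

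(ii) We have $[X^aZ]=u^{\Lambda(a,g)}X^aZ$ and
\begin{equation}\label{eq:left}
u^{\Lambda(a,g)}X^aX^{g+\tB n}=u^{\langle a,n\rangle}X^{a+g+\tB n},
\end{equation}
where $\langle a,n\rangle\ge0$ for $n\in\N^\ex$.
\end{proof}

If $a$ vanishes on $\ex$, then \eqref{eq:left} shows that $Z\mapsto[X^aZ]$ only shifts the exponents of a pointed element. In particular it preserves bar-invariance.

\subsection{One step mutations}

Fix $k\in\ex$, and use primes for the data of $t'=\mu_kt$. A \emph{line} is a coset of $\Z y_k=\Z y'_k$ in $\Z^m$. We have $\phi(g+y_k)=\phi(g)-y_k'$, so $\phi$ permutes the lines. Define
\[
c_g=\begin{cases}X^g&\text{if }g_k\ge0,\\ X'^{\,\phi(g)}&\text{if }g_k\le0.\end{cases}
\]
The two expressions agree when $g_k=0$. Up to relabelling by $\phi$, the definition is symmetric in $t$ and $t'$.

\begin{Lem}[Rank one]\label{lem:rankone}
\leavevmode
\begin{enumerate}[(i)]
\item The $c_g$ form a basis of $\cT\cap\cT'$.
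\item We have $c_g\in X^g+\sum_{r>0}\Bbbk X^{g+ry_k}$ and $c_g\in X'^{\,\phi(g)}+\sum_{r>0}\Bbbk X'^{\,\phi(g)+ry'_k}$.
\item Suppose a finite sum $\sum_ra_rc_{g+ry_k}$, with $a_r\in\K$, has its exponents in $g+\N y_k$ for $t$, and in $\phi(g)+\N y'_k$ for $t'$. Then it equals $a_0c_g$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The $c_g$ lie in both tori. Let $\cF_0$ be the skew field generated by $u$ and the $X_i$, $i\ne k$. Since $X_k'\in\cF_0X_k^{-1}$, both tori are graded subrings of $\bigoplus_{r\in\Z}\cF_0X_k^r$. The $c_g$ with $g_k=r$ form a basis of the degree $r$ part of $\cT$ if $r\geq0$, and of $\cT'$ if $r\le0$.

(ii) If $g_k\le0$, then $c_g$ is a power of $u$ times $X^h(X'_k)^{-g_k}$, where $h=\phi(g)+g_ke_k$ has $h_k=0$. Expanding gives exponents in $g+\N y_k$. The coefficient of $X^g$ is a bar-invariant power of $u$, hence $1$. The second formula follows by symmetry.

(iii) By (ii), the condition for $t$ forces the least $r$ with $a_r\neq0$ to be $\geq0$. The condition for $t'$ forces the greatest to be $\le0$.
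\end{proof}

For $\nu\in\N^{\ex\setminus\{k\}}$, let $U_\nu$ be the $\K$-span of the $c_g$ with $g$ on the line through $\tB\nu$. The two linear pieces of $\phi$ agree modulo $\Z y_k$, so $\phi$ maps this line to the line through $\tB'\nu$. Hence the ring $U=\prod_\nu U_\nu$ is the same for $t$ and $t'$.

For $J\subset\ex$, let $S^J$ be obtained from $S$ by setting $Y_j=0$ for $j\notin J$. Put $E=S^{\{k\}}=\sum_{r\geq0}\epsilon_rY_k^r$, so that $\epsilon_0=1$.

\begin{Prop}[Factorization]\label{prop:factor}
There is an element $R=\sum_\nu R_\nu$ of $U$ with $S=RE$ and $S'=RE'$. Moreover $\epsilon_r\in\hm$ for $r>0$, and
\begin{equation}\label{eq:cE}
c_gE=\sum_{r\ge0}\epsilon_r\,u^{d_k|g_k|r}X^{g+ry_k}.
\end{equation}
\end{Prop}

\begin{proof}
By Theorem \ref{thm:g}(i) and Lemma \ref{lem:rankone}, the part of $I_j$ on the line through $\delta_j$ is $c_{\delta_j}$.

Let $j\ne k$. Then $c_{\delta_j}=X^{\delta_j}$ is a monomial of both seeds, and it commutes with $Y_k$. So $T_j$ acts on $U$ and on the larger ring
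\[
\widehat U=\prod_\nu Y^\nu\,\K((Y_k))\supset\K[[Y]].
\]
On both rings, \eqref{eq:rec} applies to $\Theta=\prod_{j\ne k}T_j$. Let $R\in U$ be the fixed vector with $R_0=1$. In $\widehat U$, both $RE$ and $S$ are fixed vectors with $0$-component $E$. Hence $S=RE$. By Theorem \ref{thm:g}(iii), the operator $\Theta$ on $U$ is the same for $t'$. Hence also $S'=RE'$.

Now take the part of $I_kS=SX^{\delta_k}$ on the line through $\delta_k$:
\begin{equation}\label{eq:E}
c_{\delta_k}E=EX^{\delta_k},\qquad\text{where } c_{\delta_k}=X^{\delta_k}+X^{\delta_k+y_k}.
\end{equation}
Comparing coefficients gives $(1-u^{2d_kr})\epsilon_r=-u^{d_k}\epsilon_{r-1}$. So $\epsilon_r\in\hm$ for $r>0$.

If $g_k\ge0$, then $c_gE=X^gE$. If $g_k\le0$, then $c_g=[X^hc_{\delta_k}^{-g_k}]$ for some $h$ with $h_k=0$. As $X^h$ commutes with $E$, \eqref{eq:E} gives $c_gE=EX^g$. In both cases \eqref{eq:cE} follows from \eqref{eq:comm}.
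\end{proof}

\begin{Thm}[Mutation invariance]\label{thm:mutation}
Let $Z\in\cT\cap\cT'$ and $k\in J\subset\ex$. Then
\[
ZS^J\equiv X^g\quad\Longleftrightarrow\quad ZS'^{\,J}\equiv X'^{\,\phi(g)}.
\]
\end{Thm}

\begin{proof}
Let $R^J$ be the sum of the $R_\nu$ with $\nu$ supported on $J$. Write $ZR^J=\sum_ha_hc_h$. This sum has finitely many terms on each line, and it is the same for $t$ and $t'$. We have $ZS^J=\sum a_hc_hE$. By \eqref{eq:cE}, the coefficient of $X^h$ in $ZS^J$ lies in $a_h+\sum_{r>0}\hm\,a_{h-ry_k}$. Induction along each line gives
\begin{equation}\label{eq:coords}
ZS^J\equiv X^g\quad\Longleftrightarrow\quad a_g\in1+\hm\ \text{ and }\ a_h\in\hm\text{ for all }h\ne g.
\end{equation}
By symmetry, the right-hand side is also equivalent to $ZS'^{\,J}\equiv X'^{\,\phi(g)}$.
\end{proof}

\begin{Lem}[Adding a source]\label{lem:source}
Let $k\in J\subset\ex$, and assume that $b_{kj}\ge0$ for all $j\in J$. If $S^{J\setminus\{k\}}\equiv1$, then $S^J\equiv1$.
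\end{Lem}

\begin{proof}
Let $\nu$ be supported on $J\setminus\{k\}$, and put $g=\tB\nu$. The map $\phi$ is linear on the half-space where the $k$-th coordinate is non-negative. So $\phi(g)=\tB'\nu$ and $c_g=Y^\nu$.

Since $R=SE^{-1}=S'E'^{-1}$, the exponents of $R_\nu$ lie in $g+\N y_k$ for $t$ and in $\phi(g)+\N y'_k$ for $t'$. By Lemma \ref{lem:rankone}(iii), $R_\nu=s_\nu c_g$, where $s_\nu$ is the coefficient of $Y^\nu$ in $S$. Now apply \eqref{eq:coords} to $Z=1$.
\end{proof}

\begin{Eg}[Type $A_2$]
Take $y_1=e_2$, $y_2=-e_1$ and $d_1=d_2=1$. Vertex $2$ is a source, and
\[
S=S^{\{1\}}S^{\{2\}}=\sum_{a,b\geq0}\epsilon_a\epsilon_b\,u^{ab}\,Y^{(a,b)}\equiv1,
\qquad \epsilon_r=\frac{(-u)^r}{(1-u^2)\cdots(1-u^{2r})}.
\]
The variable $I_1=X^{-e_1}+X^{e_2-e_1}$ has two terms with coefficient $1$, but $I_1S=SX^{-e_1}\equiv X^{-e_1}$.
\end{Eg}

\section{Triangular bases}\label{sec:criterion}

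\subsection{A criterion}

\begin{Thm}[Criterion]\label{thm:criterion}
Let $\bL=\{L_g\}_{g\in\Z^m}$ be a family of bar-invariant elements of $\cA$ with $L_0=1$, whose span is closed under multiplication. Assume that, for one seed $t_0$, we have $L_gS_{t_0}\equiv X^g$ for all $g$. Then $\bL$ is the common triangular basis of $\cA$.
\end{Thm}

\begin{proof}
Follow a mutation sequence from $t_0$ to any seed $t$, and relabel $\bL$ as $\{L_g^t\}$ by the tropical transformations. Theorem \ref{thm:mutation} gives $L^t_gS_t\equiv X^g$. By Lemma \ref{lem:basic}(i), $L_g^t$ is pointed at $g$ in $\cT(t)$. So the labels depend only on $t$, they are compatible with mutation, and $\bL$ is linearly independent.

Since $L_0^t=1$, we have $S_t\equiv1$. If $a$ is non-negative on $\ex$, Lemma \ref{lem:basic} gives first $X^aS_t\equiv X^a$ and then $X^a=L^t_a$. Thus $\bL$ contains all cluster monomials and the inverses of the frozen variables. Its span is therefore $\cA$.

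Finally, put $Z=[X_iL^t_g]-L^t_{g+e_i}$ and expand $Z=\sum p_hL^t_h$. By \eqref{eq:max}, only $h\prec_t g+e_i$ occur. By Lemma \ref{lem:basic}(ii), $ZS_t\equiv0$. Suppose $Z\neq0$. Let $u^\alpha$ be the lowest power of $u$ in any $p_h$, and choose such an $h$. Then $u^\alpha$ occurs in the coefficient of $X^h$ in $ZS_t$. Hence $\alpha>0$, and all $p_h$ lie in $\mm$.
\end{proof}

\subsection{Existence theorems}

The next statement is not needed for Theorem \ref{thm:main}. It contains the two existence theorems \cite[Theorems 6.1.5 and 6.1.6]{Qin17}, without their hypotheses on positivity, cluster expansions and further seeds.

\begin{Cor}
A triangular basis with respect to one seed is the common triangular basis.
\end{Cor}

\begin{proof}
Call $Z$ \emph{unitriangular at $g$} if $Z\in L_g+\sum_{h\prec g}\mm L_h$. By triangularity and \eqref{eq:left}, $[X_iZ]$ is then unitriangular at $g+e_i$. For frozen $i$, the element $[X_iL_h]$ is bar-invariant and so equals $L_{h+e_i}$. Hence $[X_i^{-1}Z]$ is unitriangular as well.

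Given $g$, choose $N\in\N^\ex$ with $g+N\geq0$ on $\ex$. Let $I$ be the cluster monomial of $t[1]$ of degree $\delta=\sum N_j\delta_j$. Then $P=[X^{g-\delta}I]$ is unitriangular at $g$. Writing $S=\sum s_nY^n$, we get from \eqref{eq:S} and \eqref{eq:comm} that
\begin{equation}\label{eq:P}
PS=\sum_ns_n\,u^{\langle g+2N,n\rangle}X^{g+\tB n}.
\end{equation}

Let $\lambda_g(n)$ be the coefficient of $X^{g+\tB n}$ in $L_gS$. We have $\lambda_g(0)=1$ and $\lambda_0(n)=s_n$. We show by induction on $n\ne0$ that $\lambda_g(n)\in\hm$ for all $g$. The induction hypothesis and \eqref{eq:P} give
\[
\lambda_g(n)-s_nu^{\langle g+2N,n\rangle}\in\hm .
\]
Taking $g=0$ and $N=(1,\dots,1)$ gives $s_n\in\hm$, and the claim for all $g$ follows. So Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Seeds associated with words}\label{sec:words}

Fix a symmetric generalized Cartan matrix $C$ and any word $\bi=(i_1,\dots,i_l)$ in its index set. Let $k^-$ and $k^+$ be the previous and next positions of the letter $i_k$, with values $0$ and $l+1$ if there is none. Let $k^{\min}$ and $k^{\max}$ be its first and last positions.

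For $1\le a\le s\le l$, put $f^a_s=e_s-e_{s^-}$ if $s^-\ge a$, and $f^a_s=e_s$ otherwise. For $w\in\Z^{[a,l]}$ put $f^a(w)=\sum w_sf^a_s$. Its coordinate at $k\geq a$ is $w_k-w_{k^+}$, where $w_{l+1}=0$. We write $f=f^1$; this is an automorphism of $\Z^l$.

A seed on the vertices $1,\dots,l$ has \emph{property $(\ast_a)$} if every $k\ge a$ with $k^+\le l$ is exchangeable and has column
\[
y_k=-f^a_k-f^a_{k^+}-\sum_{k<s<k^+}C_{i_si_k}f^a_s .
\]
Let $t_1$ be any quantum seed with $\ex=\{k: k^+\le l\}$ and property $(\ast_1)$. Its matrix $\tB(\bi)$ is that of the ice quiver $\Gamma_\bi$ in \cite[\S8.2]{Qin17}, where words are written from right to left. We denote its cluster algebras by $\cA^\dagger(\bi)\subset\cA(\bi)$.

\subsection{Mutation along a row}

A \emph{row} in a seed is a full subquiver $k_1\to\dots\to k_p$ whose first $p-1$ vertices are exchangeable. This means that $y_{k_r}$ restricts to $e_{k_{r-1}}-e_{k_{r+1}}$ on these vertices for $r<p$, where $e_{k_0}=0$. To \emph{mutate along the row} is to mutate at $k_1,\dots,k_{p-1}$ in turn. Vectors are carried along by the tropical transformations.

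\begin{Lem}\label{lem:row}
Mutate along a row, starting with a vector $g$ such that $g_{k_r}=v_r-v_{r+1}$ for $1\le r\le p$.
\begin{enumerate}[(i)]
\item On the row, step $r$ negates the coordinate $x$ at $k_r$ and adds $\min(x,0)$ to the coordinates at $k_{r\pm1}$.
\item After $r-1$ steps, the coordinate at $k_r$ is $\min(v_1,\dots,v_r)-v_{r+1}$.
\item In the final seed, $b_{k_pk_r}\ge0$ for all $r<p$.
\end{enumerate}
\end{Lem}

\begin{proof}
After $r-1$ steps, the only change in the subquiver is that the arrow between $k_{r-1}$ and $k_r$ is reversed. So $k_r$ is a source in it, which gives (i) and (iii). Part (ii) follows by induction from
\[
(v_{r+1}-v_{r+2})+\min(v-v_{r+1},0)=\min(v,v_{r+1})-v_{r+2}.\qedhere
\]
\end{proof}

\subsection{The standard mutation sequence}\label{sec:shift}

The results of this subsection are known. We include the computation because we need part (ii) of the next lemma in exactly this form.

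Suppose $t_a$ has property $(\ast_a)$, where $a<l$. Let $a=k_1<\dots<k_p$ be all positions $\geq a$ of the letter $i_a$. They form a row. Mutate along it, and then renumber the vertices $k_1,\dots,k_{p-1},k_p$ as $k_2,\dots,k_p,k_1$. Call the result $t_{a+1}$. Put
\[
h_r=-\sum_{a<s<k_r,\ i_s\ne i_a}C_{i_si_a}f_s^a .
\]
For each letter the sum telescopes, so $h_r$ is non-negative and supported off the row.

\begin{Lem}\label{lem:shift}
\leavevmode
\begin{enumerate}[(i)]
\item Just before step $r$, the column at $k_r$ is $h_{r+1}-e_{k_{r-1}}-e_{k_{r+1}}$.
\item If $w_a=0$ and all $w_{k_r}\ge0$, then $f^a(w)$ is carried to $f^{a+1}(w)$.
\item The seed $t_{a+1}$ has property $(\ast_{a+1})$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) In $t_a$ the column at $k_r$ is $e_{k_{r-1}}-e_{k_{r+1}}+h_{r+1}-h_r$. As $h_1=0$, the claim holds for $r=1$. Suppose it holds for $r$. The column at $k_{r+1}$ is unchanged until step $r$, which adds $h_{r+1}-2e_{k_r}$ to it. This gives the claim for $r+1$.

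(ii) By Lemma \ref{lem:row}(ii), the coordinate at $k_r$ just before step $r$ is $-w_{k_{r+1}}\le0$. By (i), the coordinates off the row therefore never change. By Lemma \ref{lem:row}, the final coordinate is $0$ at $k_p$, and it is $w_{k_{r+1}}-w_{k_{r+1}^+}$ at $k_r$ for $r<p$. Renumbering gives $f^{a+1}(w)$.

(iii) Part (ii) applies to the columns in $(\ast_a)$ at vertices off the row. For $r\le p-2$, the column at $k_r$ is $e_{k_{r-1}}+e_{k_{r+1}}-h_{r+1}$ after step $r$. Step $r+1$ adds $h_{r+2}-2e_{k_{r+1}}$, and later steps leave it unchanged. After renumbering, this is the required column at $k_{r+1}$.
\end{proof}

We obtain seeds $t_1,\dots,t_l$. For $a\le b$ with $i_a=i_b$, define
\[
W[a,b]=X_b(t_a),\qquad z_a=W[a,a].
\]
By construction, $X_s(t_a)=W[s,s^{\max}]$ for $s<a$. For $s\geq a$ we have $X_s(t_a)=W[a',s]$, where $a'$ is the first position $\geq a$ of the letter $i_s$.

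Thus step $r$ above replaces $W[a,b^-]$ by $W[a^+,b]$, where $b=k_{r+1}$. By Lemma \ref{lem:shift}(i), the exchange relation is the \emph{$T$-system}
\begin{equation}\label{eq:T}
W[a,b^-]\,W[a^+,b]=u^{\alpha}\,W[a,b]\,W[a^+,b^-]+u^{\beta}\prod_{j\ne i_a}W[a_j,b_j]^{-C_{ji_a}}
\end{equation}
for some integers $\alpha,\beta$. Here $a_j$ and $b_j$ are the first and last positions of $j$ between $a$ and $b$. The factor is $1$ if there are none, and $W[a^+,a]=1$.

Theorem \ref{thm:g}(i), Lemma \ref{lem:shift}(ii) and descending induction on $a$ give
\begin{equation}\label{eq:deg}
\deg^{t_a}W[b,c]=\sum_{b\le s\le c,\ i_s=i_b}f^a_s\qquad(a\le b).
\end{equation}
In particular the exchangeable variables of $t_l$, namely the $W[k^+,k^{\max}]$ with $k^+\le l$, have degrees $e_{k^{\max}}-e_k$ in $t_1$. So $t_1$ is injective-reachable, and Sections \ref{sec:series} and \ref{sec:criterion} apply.

\subsection{Standard monomials}

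\begin{Prop}\label{prop:unit}
We have $S_t\equiv1$ for every seed $t$ of $\cA(\bi)$.
\end{Prop}

\begin{proof}
By Theorem \ref{thm:mutation}, it suffices to treat $t_1$. Put $J_b=\{j:j^+\le b\}$, so that $J_1=\emptyset$ and $J_l=\ex$. We show $S_{t_1}^{J_b}\equiv1$ by induction on $b$. If $b^-=0$, then $J_b=J_{b-1}$.

Otherwise, let $k_1<\dots<k_p=b^-$ be the positions of $i_b$ before $b$. Then $J_b=J_{b-1}\sqcup\{k_p\}$. Mutating $t_1$ along this row uses only vertices of $J_{b-1}$. Call the result $t$.

We claim that $b_{k_pj}(t)\ge0$ for all $j\in J_b$. On the row this is Lemma \ref{lem:row}(iii). For $j$ off the row, the column of $t_1$ is $y_j=f(w)$, with all $w_{k_r}\ge0$ and with $w_b=0$ because $j^+<b$. So the claim follows from Lemma \ref{lem:row}(ii).

Theorem \ref{thm:mutation} and Lemma \ref{lem:source} now give
\[
S_{t_1}^{J_{b-1}}\equiv1\ \Longrightarrow\ S_{t}^{J_{b-1}}\equiv1\ \Longrightarrow\ S_{t}^{J_{b}}\equiv1\ \Longrightarrow\ S_{t_1}^{J_{b}}\equiv1.\qedhere
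\]
\end{proof}

\begin{Prop}[The congruence]\label{prop:standard}
For every $w\in\N^l$,
\[
[z_1^{w_1}z_2^{w_2}\cdots z_l^{w_l}]^{t_1}\,S_{t_1}\equiv X^{f(w)}.
\]
\end{Prop}

\begin{proof}
Put $M_a=[z_a^{w_a}\cdots z_l^{w_l}]^{t_a}$. We show by descending induction on $a$ that $M_aS_{t_a}\equiv X^{f^a(w_a,\dots,w_l)}$ in the seed $t_a$. For $a=l$, use Proposition \ref{prop:unit} and Lemma \ref{lem:basic}(ii).

Assume the claim for $a+1$, and put $g=f^a(0,w_{a+1},\dots,w_l)$. Theorem \ref{thm:mutation} and Lemma \ref{lem:shift}(ii) give $M_{a+1}S_{t_a}\equiv X^g$. By \eqref{eq:deg}, $M_{a+1}$ is a power of $u$ times an element pointed at $g$ in $\cT(t_a)$. The congruence forces this power to be $1$. Since $z_a$ is a variable of $t_a$, Lemma \ref{lem:basic}(ii) gives the claim for $M_a=[z_a^{w_a}M_{a+1}]^{t_a}$.
\end{proof}

\section{Monoidal categorification conjectures}\label{sec:application}

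\subsection{Facts about the two types}\label{sec:facts}

In each type there is a $\Bbbk$-algebra $\cR$, contained in a skew field with a bar involution. It has bar-invariant elements $D[a,b]$, for $a\le b$ with $i_a=i_b$, and the following properties.

\begin{enumerate}[(R1)]
\item The $D[k^{\min},k]$ are the variables $X_k$ of a quantum seed $t_1$ with matrix $\tB(\bi)$.
\item The $D[a,b]$ satisfy relations of the form \eqref{eq:T}, for some exponents $\alpha,\beta$.
\item The algebra $\cR$ has two bases indexed by $w\in\N^l$. The first consists of the \emph{standard monomials} $M(w)=u^{\alpha(w)}D[1,1]^{w_1}\cdots D[l,l]^{w_l}$, for some $\alpha(w)\in\Z$. The second consists of bar-invariant elements such that, for some partial order,
\[
L(w)\in M(w)+\sum_{w'<w}\mm\,M(w').
\]
\end{enumerate}

\subsubsection*{Type (i)}
Let $\bi$ be reduced. Let $\cR$ be the integral form of the corresponding quantum unipotent subgroup, with $q^{1/2}$ adjoined. Rescale the dual bar involution by a power of $q$ on each weight space, so that it reverses products. Rescale the dual canonical basis by powers of $q^{1/2}$ so that it stays bar-invariant. This gives the $L(w)$.

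Let $D[a,b]$ be the rescaled unipotent quantum minor $D(a^-,b)$ of \cite{GLS13}, which is one of the $L(w)$. Then (R1) is part of \cite[Theorem 12.3]{GLS13}, and (R2) is \cite[Proposition 5.5]{GLS13}. The $D[a,a]$ are the dual PBW generators \cite[Proposition 7.4]{GLS13}. So (R3) is the unitriangularity of the dual canonical basis with respect to the dual PBW basis \cite[Theorems 4.25 and 4.29]{Kim12}. Remark \ref{rem:sign} checks that the conventions match.

\subsubsection*{Type (ii)}
Let $C$ be of type $ADE$. A height function $\xi$ assigns integers to the vertices of the Dynkin diagram, with difference $\pm1$ along each edge. The word $\bi$ is \emph{adaptable} if $i_1$ is a local maximum of some $\xi$, the letter $i_2$ is a local maximum once $\xi_{i_1}$ is lowered by $2$, and so on. Put $p_k=\xi_{i_k}-2\,\#\{s<k:i_s=i_k\}$. Exchanging neighbouring letters which commute only renumbers the seed, so we may assume $p_1\ge\dots\ge p_l$.

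We use the quantum Grothendieck ring of \cite{Her04,Nak04} in the conventions of \cite[\S\S3 and 5]{HL15}, with deformation parameter $u^{-2}$. Let $M(w)$ and $L(w)$ be the classes of the standard and simple modules with highest monomial $\prod_kY_{i_k,p_k}^{w_k}$. At $u=1$, the element $L(w)$ becomes the $q$-character of that simple module \cite{Nak04}. The category attached to $\bi$ consists of the modules with these composition factors. For bipartite $\xi$ and the $(N+1)$-st power of a Coxeter word, it is $\cC_N$.

A dominant monomial which lies below a monomial in the $Y_{i_k,p_k}$ for Nakajima's order is again such a monomial.\footnote{Let $\xi'$ be the last height function. The variables in question are the $Y_{i,p}$ with $\xi'_i<p\le\xi_i$. Among the factors $A_{i,s}^{-1}$ with $s>\xi_i$, one with $s$ maximal would leave a negative power of $Y_{i,s+1}$. Among those with $s\le\xi'_i+1$, one with $s$ minimal would leave a negative power of $Y_{i,s-1}$. The remaining factors involve only the variables in question.} Hence the $M(w)$ span a subalgebra $\cR$, and (R3) is the defining property of the classes $L(w)$ \cite[\S5]{HL15}.

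Let $D[a,b]$ be the class of the Kirillov--Reshetikhin module with highest monomial $\prod Y_{i_s,p_s}$, taken over $a\le s\le b$ with $i_s=i_a$. Then (R2) is the quantum $T$-system \cite{Nak03}, \cite[Proposition 5.6]{HL15}.

For (R1), discard all monomials involving some $Y_{i,p}$ with $p>\xi_i$. This truncation is an injective ring homomorphism from $\cR$ to a quantum torus. It commutes with the bar involution and sends $D[k^{\min},k]$ to its highest monomial; see \cite{Nak03}, \cite[\S5]{HL15} and \cite[\S5]{FHOO23}. Thus $X^{f^1_s}=Y_{i_s,p_s}$ and $X^{y_k}=A_{i_k,p_k-1}^{-1}$. The commutation rule of \cite[\S3.1]{HL15} gives
\[
\Lambda(Y_{i,p},A_{j,s})=2\delta_{ij}(\delta_{p,s+1}-\delta_{p,s-1}),
\]
where monomials stand for their exponents. This is (R1), with $d_k=2$.

\subsection{Identification with cluster variables}

\begin{Lem}\label{lem:identify}
Assume (R1)--(R3). Then $D[a,b]=W[a,b]$ and $M(w)=[z_1^{w_1}\cdots z_l^{w_l}]^{t_1}$. In particular $\cR\subset\cA^\dagger(\bi)$.
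\end{Lem}

\begin{proof}
We argue along the standard mutation sequence. Suppose that $D=W$ for the variables of the current seed, and let $W[a^+,b]=X^g+X^h$ be the next variable. By (R2), $D[a^+,b]=u^{\alpha}X^g+u^{\beta}X^h$ for some $\alpha,\beta$. Bar-invariance gives $\alpha=\beta=0$.

Now write $M(w)=u^\gamma P$ with $P$ pointed at $f(w)$, using \eqref{eq:deg}. All exponents of $\overline P-P\in\cR$ are $\prec f(w)$. By \eqref{eq:max}, the coefficient of $M(w)$ in $\overline{M(w)}$ is therefore $u^{-2\gamma}$. By (R3) this coefficient is $1$, so $\gamma=0$.
\end{proof}

\begin{Rem}[Signs]\label{rem:sign}
The references for type (i) differ by $q\leftrightarrow q^{-1}$ and in the order of the PBW factors. Applying the bar involution changes both at once, so we can choose $u$ so that (R3) holds as written. Then \cite{GLS13} gives (R1) with all $d_k$ equal to some $d=\pm2$, and the sign is forced.

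Indeed, Lemma \ref{lem:identify} holds for either sign. If $k^-=0$ and $k^+\le l$, the exchange relation reads $M(e_k+e_{k^+})=X_{k^+}+u^{d}Q$, where $Q\in\cR$ is a cluster monomial. As $X_{k^+}$ is one of the $L(w)$, the coordinates of $u^dQ$ in this basis lie in $\Z[u]$. Those of $Q\ne0$ are bar-invariant, so $d=2$.
\end{Rem}

\subsection{Consequences}

By Section \ref{sec:facts}, the following statement contains both parts of Theorem \ref{thm:main}.

\begin{Thm}\label{thm:final}
Let $C$ be symmetric, let $\bi$ be any word, and let $\cR$ satisfy (R1)--(R3).
\begin{enumerate}[(i)]
\item The elements $[X^aL(w)]^{t_1}$, where $w\in\N^l$ and $a\in\Z^l$ vanishes on $\ex$, form the common triangular basis of $\cA(\bi)$.
\item Every quantum cluster monomial is one of the $L(w)$, and $\cR=\cA^\dagger(\bi)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) Work in $t_1$. By Lemma \ref{lem:identify} and Proposition \ref{prop:standard}, $M(w)S\equiv X^{f(w)}$. By (R3),
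\[
L(w)S\equiv X^{f(w)}.
\]
By Lemma \ref{lem:basic}, $L(w)$ is pointed at $f(w)$, and $L(0)=1$.

For frozen $k$, the vector $e_k$ is the sum of the $f^1_s$ with $i_s=i_k$. So every $g\in\Z^l$ can be written as $a+f(w)$ with $a$ and $w$ as in the statement. Put $L_g=[X^aL(w)]$. This element is bar-invariant, and $L_gS\equiv X^g$ by Lemma \ref{lem:basic}(ii). By Lemma \ref{lem:basic}(i) it depends only on $g$.

The span of the $L_g$ is $\sum_aX^a\cR$. It is closed under multiplication, because each such $X^a$ commutes with every pointed element up to a power of $u$. Now apply Theorem \ref{thm:criterion}.

(ii) By (i), a cluster monomial is $L_{f(w)}$ for some $w\in\Z^l$. Let $k_1<\dots<k_p$ be all the positions of one letter, and mutate $t_1$ along this row. By Lemma \ref{lem:row}(ii), the degree of $L_{f(w)}$ in the resulting seed has coordinate $\min_rw_{k_r}$ at the frozen vertex $k_p$. This coordinate is non-negative by Theorem \ref{thm:g}(ii). Hence $w\in\N^l$, and the cluster monomial is $L(w)$. In particular $\cA^\dagger(\bi)\subset\cR$, and the opposite inclusion is in Lemma \ref{lem:identify}.
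\end{proof}

\end{document}
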